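\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Osgood criterion with L\'evy noise of order zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the moduli of continuity $\omega$ for which additive L\'evy noise of logarithmic order, such as a gamma, variance gamma or geometric stable process, gives uniqueness in law for all bounded drifts with modulus $\omega$. The criterion is explicit in $\omega$ and the tail of the L\'evy measure. When it fails, it also gives the critical size of the drift up to a constant factor. For the processes just named the critical modulus is $r\log^2(1/r)$, which is a full logarithm beyond the prediction by scaling. The same criterion holds for symmetric noise of any order, provided the modulus is not below the scaling threshold.
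\end{abstract}

\maketitle

\section{Introduction and Main results}

A basic question about the differential equation $\dot x=b(t,x)$ in $\R^N$ is how much continuity of $b$ is needed for uniqueness. Call $\omega:[0,\infty)\to[0,\infty)$ a \textit{modulus} if it is continuous, concave, nondecreasing and vanishes exactly at $0$. Let $\cB_\omega$ be the set of bounded Borel functions $b:[0,\infty)\times\R^N\to\R^N$ with
$$
[b]_\omega:=\sup_{t\geq0,\ x\neq y}\frac{|b(t,x)-b(t,y)|}{\omega(|x-y|)}<\infty,\qquad\text{and put}\quad T(r):=\int_0^r\frac{d\rho}{\omega(\rho)}.
$$
The classical answer is due to Osgood \cite{O98}: uniqueness holds for all $b\in\cB_\omega$ if and only if $T(1)=\infty$. Otherwise $T(r)$ is the time in which the nontrivial solution of $\dot x=\omega(x)$ travels from $0$ to $r$. Osgood's uniqueness proof is not affected by an additive noise, so \textit{we assume throughout that $T(1)<\infty$} and ask whether a L\'evy process $L$ restores uniqueness for
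\begin{equation}\label{sde}
X_t=x+\int_0^tb(s,X_s)\,ds+L_t,\qquad t\geq 0.
\end{equation}
Brownian motion does so for all bounded measurable $b$, see \cite{V80}. The model case among jump processes is the rotationally symmetric $\alpha$-stable process with $\alpha\in(0,1)$, together with $\omega(r)=r^\beta$. Tanaka, Tsuchiya and Watanabe \cite{TTW74} showed that uniqueness in law can fail if $\beta<1-\alpha$. Kulik \cite{K19} proved it for $\beta>1-\alpha$, and Zhao \cite{Z17} for $\beta=1-\alpha$ and small $[b]_\omega$. For strong solutions and more general noise of positive order we refer to \cite{P12,CSZ18}. The exponent $1-\alpha$ comes from scaling: at distance $r$, the rate $\omega(r)/r$ at which the drift separates two points is compared with the rate $r^{-\alpha}$ of the jumps larger than $r$.

\medskip

We are mainly interested in noise of \textit{order zero}, for which scaling predicts no gain in the H\"older exponent. From now on, $L$ is a L\'evy process in $\R^N$ without Gaussian part and with infinite L\'evy measure $\nu$, and
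$$
\Psi(r):=\nu(\{|z|>r\}),\qquad r>0.
$$
Our structural assumption is that there are a nonempty open convex cone $\Gamma\subset\R^N$ with vertex $0$, a nonincreasing function $g:(0,1)\to[0,\infty)$ and $\kappa\geq1$ with
\begin{equation}\label{cone}
1_\Gamma(z)\,g(|z|)\,dz\leq\nu(dz)\leq\kappa\, g(|z|)\,dz\qquad\text{on $\{0<|z|<1\}$.}
\end{equation}
We say that $L$ has \textit{logarithmic order} if there is $C>0$ such that
\begin{equation}\label{logorder}
\Psi(r^2)\leq C\,\Psi(r)\qquad\text{for all small $r>0$.}
\end{equation}
Both conditions hold for the gamma process, for the variance gamma process of mathematical finance \cite{MS90}, and for the geometric stable processes \cite{SSV06}. Operators of this kind, among them the logarithmic Laplacian, are studied in \cite{KM17,CW19}. To our knowledge, no uniqueness result beyond Osgood's condition was available for \eqref{sde} with such a noise.

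\medskip

A \textit{solution} of \eqref{sde} is an adapted c\`adl\`ag process $X$ satisfying \eqref{sde} on some filtered probability space, where $L$ is a L\'evy process with respect to the filtration. It is \textit{strong} if it is adapted to the filtration of $L$. \textit{Uniqueness in law} means that, for every $x$, all solutions starting from $x$ have the same law. The quantity which decides the problem is
\begin{equation}\label{theta}
\Theta(\omega):=\limsup_{r\to0^+}\ \frac{1}{\log(1/T(r))}\int_r^1\frac{\Psi(\rho)}{\omega(\rho)}\,d\rho\ \in[0,\infty].
\end{equation}

\begin{thm}\label{main}
Let $L$ satisfy \eqref{cone} and \eqref{logorder}. There are constants $c_*,C_*>0$, depending only on $L$, such that the following holds for every modulus $\omega$ with $T(1)<\infty$.
\begin{enumerate}
\item If $b\in\cB_\omega$ and $[b]_\omega<c_*\Theta(\omega)$, then uniqueness in law holds for \eqref{sde}.
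\item If $C_*\Theta(\omega)<M<\infty$, then there is a continuous $b\in\cB_\omega$ with $[b]_\omega\leq M$ such that \eqref{sde} with $x=0$ has two strong solutions with different laws. For $N\geq2$ this drift can be chosen independent of $t$.
\end{enumerate}
In particular, uniqueness in law holds for all $b\in\cB_\omega$ if and only if $\Theta(\omega)=\infty$.
\end{thm}

\begin{rem}\label{rem-mean}
\begin{enumerate}
\item No symmetry of $L$ and no regular variation of $\omega$ is assumed. Since $d\rho/\omega=T\,d\log T$, the number $\Theta(\omega)$ is an upper logarithmic mean of $T\Psi$, and
$$
\liminf_{r\to0^+}T(r)\Psi(r)\leq\Theta(\omega)\leq\limsup_{r\to0^+}T(r)\Psi(r).
$$
\item Thus the jump rate has to be compared with the whole travel time $T(r)$, and not with the time $r/\omega(r)$ spent on the last scale. These times are comparable for $\omega(r)=r^\beta$ with $\beta<1$, but not for moduli close to the Lipschitz class.
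\end{enumerate}
\end{rem}

If $\Psi(r)$ is comparable to $\log(1/r)$, scaling suggests the modulus $r\log(1/r)$, which is already covered by Osgood's theorem. The true threshold is as follows.

\begin{cor}\label{cor-log}
Let \eqref{cone} hold with $g(r)=c\,r^{-N}$ for some $c>0$.
\begin{enumerate}
\item If $\omega(r)=o(r\log^2(1/r))$ as $r\to0^+$, then uniqueness in law holds for all $b\in\cB_\omega$.
\item If $\omega(r)=r\log^2(1/r)$ for small $r$, then uniqueness in law holds if $[b]_\omega$ is small, and it fails for some $b\in\cB_\omega$.
\end{enumerate}
\end{cor}

For symmetric noise, the criterion extends to every order, as long as the modulus is not below the scaling threshold $r\Psi(r)$.

\begin{thm}\label{main-sym}
Let $L$ be symmetric and satisfy \eqref{cone}. Let $\omega$ be a modulus with $T(1)<\infty$ and
\begin{equation}\label{above}
\sup_{0<r\leq1}\frac{r\Psi(r)}{\omega(r)}<\infty.
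\end{equation}
Then uniqueness in law holds for all $b\in\cB_\omega$ if and only if $\Theta(\omega)=\infty$. For $N\geq2$ the same is true if only drifts independent of $t$ are admitted.
\end{thm}

\begin{cor}\label{cor-path}
For $N=1$, Theorems \ref{main} and \ref{main-sym} also hold with pathwise uniqueness in place of uniqueness in law.
\end{cor}

Our constants $c_*$ and $C_*$ do not match, and for $N=1$ our counterexamples depend on time. Outside the scope of the two theorems we do not claim an exact criterion. There, Theorem \ref{thm-unique} gives a sufficient condition under \eqref{cone} alone, and Theorem \ref{thm-nonunique} gives a necessary one for every symmetric $L$.

\medskip

To prove uniqueness, we split off a finite part of $\nu$ with large mass, which acts as a damping term, and we make no use of the singular remainder. For operators of order near zero such a splitting appears in \cite{FJW22,FJ23} under the name $\delta$-decomposition. We use the finite part to couple an arbitrary solution with the solution of a regularized equation. Couplings by overlapping jump distributions are developed in \cite{BSW11,LW19}, and proofs of uniqueness in law by comparison with a regularized equation go back at least to \cite{KS20}.

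The counterexamples in \cite{TTW74,MM21} have a single branching point, from which the solution escapes before the noise interferes. This mechanism is not available at the critical modulus. Instead, we construct a drift which amplifies a small perturbation by compressing and expanding space on a nested family of scales. As in Nadirashvili's example for diffusions \cite{N97}, two approximations of the same coefficient then produce different limits. Other recent counterexamples concern pathwise uniqueness with Gaussian noise \cite{HR26} and the continuity equation with non-Osgood fields \cite{CK26}.

\subsection{Examples}
In each of the following cases $\Theta$ is computed by Remark \ref{rem-mean}(1). Moduli are specified only near $0$.
\begin{enumerate}
\item Corollary \ref{cor-log} applies to the gamma process, where $\nu(dz)=z^{-1}e^{-z}1_{\{z>0\}}dz$. It also applies to the processes with symbol $\log(1+|\xi|^\alpha)$, $\alpha\in(0,2]$, see \cite{SSV06}, and to $\nu(dz)=|z|^{-N}1_{\{|z|<1\}}dz$, which gives the singular part of the logarithmic Laplacian.
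\item Let \eqref{cone} hold with $g(r)=r^{-N}\log^{\gamma-1}(e/r)$. Theorem \ref{main} applies for all $\gamma\geq0$, and $0<\Theta(\omega)<\infty$ for
$$
\omega(r)=r\log^{1+\gamma}(1/r)\quad\text{if $\gamma>0$},\qquad \omega(r)=r\log(1/r)\big(\log\log(1/r)\big)^2\quad\text{if $\gamma=0$}.
$$
Uniqueness in law holds for all drifts whose modulus is of smaller order than these.
\item For the rotationally symmetric $\alpha$-stable process with $\alpha<1$ and $\omega(r)=r^{1-\alpha}$, the product $T\Psi$ is constant. Theorem \ref{main-sym} therefore shows that, for $N\geq2$, the smallness assumption in \cite{Z17} is needed.
\end{enumerate}

Section \ref{sec:prelim} compares $\Theta$ with two variants and collects facts on small deviations and on scalar equations. Section \ref{sec:unique} contains the coupling argument. In Section \ref{sec:nonunique} we construct the counterexamples and then deduce the results stated above. An estimate for sums of independent variables is deferred to the appendix.

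\medskip

\paragraph{\textbf{Notation}} We write $B_r$ for the open ball of radius $r$ around $0$, $|U|$ for the Lebesgue measure of $U$, $e_1,\dots,e_N$ for the standard basis, and $u^\pm=\max\{\pm u,0\}$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{sec:prelim}

A modulus is subadditive, the function $T$ is concave and strictly increasing, and
\begin{equation}\label{basic}
\text{$\omega(r)/r$ and $T(r)/r$ are nonincreasing},\qquad T(r)\geq r/\omega(r).
\end{equation}
Besides $\Psi$ we use Pruitt's function \cite{P81}
\begin{equation}\label{pruitt}
h(r):=\int_{\R^N}\min\Big\{1,\frac{|z|^2}{r^2}\Big\}\,\nu(dz)=\frac2{r^2}\int_0^r\rho\,\Psi(\rho)\,d\rho.
\end{equation}
It is nonincreasing, $h\geq\Psi$, and $h(r/m)\leq m^2h(r)$ for $m\geq1$. We define $\Theta_-(\omega)$ and $\Theta_+(\omega)$ as in \eqref{theta}, with the integrand $\Psi/\omega$ replaced by
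$$
\psi(\rho):=\min\Big\{\frac{\Psi(\rho)}{\omega(\rho)},\frac1\rho\Big\}\qquad\text{and}\qquad\frac{h(\rho)}{\omega(\rho)},\qquad\text{respectively.}
$$
Then $\Theta_-\leq\Theta\leq\Theta_+$, and $\Theta(M\omega)=\Theta(\omega)/M$ for $M>0$.

\begin{lemma}\label{lem-theta}
\begin{enumerate}
\item If \eqref{above} holds, then $\Theta_+(\omega)\leq2\Theta(\omega)$, and $\Theta(\omega)=\infty$ implies $\Theta_-(\omega)=\infty$.
\item If \eqref{logorder} holds, then $\Theta_-(\omega)=\Theta(\omega)$ and $\Theta_+(\omega)\leq2\Theta(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{above} we have $\psi\geq c\,\Psi/\omega$ on $(0,1]$, which gives the second claim. By \eqref{pruitt}, Fubini's theorem and the monotonicity of $\omega$,
$$
\int_r^1\frac{h}{\omega}=2\int_0^1\rho\Psi(\rho)\int_{\max\{\rho,r\}}^1\frac{du}{u^2\omega(u)}\,d\rho\leq2\int_r^1\frac\Psi\omega+\frac{2}{r\omega(r)}\int_0^r\rho\Psi(\rho)\,d\rho.
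$$
The last term is bounded by \eqref{above}, and the first claim follows.

(2) Iterating \eqref{logorder}, we find $p>0$ with
\begin{equation}\label{polylog}
\Psi(r)\leq C\log^p(1/r)\qquad\text{for small $r$.}
\end{equation}
If $r\Psi(r)/\omega(r)\to0$, then $\psi=\Psi/\omega$ near $0$ and (1) applies, so we are done. Otherwise there are $r_i\to0$ with $\omega(r_i)\leq Cr_i\Psi(r_i)$. For $r_i\leq\rho\leq\sqrt{r_i}$, \eqref{basic} and \eqref{logorder} give $\omega(\rho)\leq C\rho\Psi(r_i)\leq C\rho\Psi(\rho)$. Hence $\int_{r_i}^1\psi\geq c\log(1/r_i)$. On the other hand $T(r_i)\geq r_i/\omega(r_i)\geq c/\Psi(r_i)$, so that $\log(1/T(r_i))\leq C\log\log(1/r_i)$ by \eqref{polylog}. In this case $\Theta_-=\Theta=\Theta_+=\infty$.
\end{proof}

Under \eqref{logorder}, the bound \eqref{polylog} shows that $L$ has finite variation. It is then the sum of its jumps and of a linear function of $t$. The linear part can be moved into $b$ without changing $[b]_\omega$. \textit{Whenever \eqref{logorder} is assumed, we may and do suppose that $L$ is the sum of its jumps.}

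\begin{lemma}\label{lem-small}
Let $L$ be symmetric or satisfy \eqref{logorder}. Then there are $C_0,r_*>0$, depending only on $L$, such that
$$
\P\Big(\sup_{s\leq t}|L_s|\leq r\Big)\geq e^{-C_0th(r)}\qquad\text{for $0<t\leq1$, $0<r\leq r_*$.}
$$
\end{lemma}

\begin{proof}
Let $L$ be symmetric, and let $P_t$ be the semigroup of the process killed on leaving $B_{r/2}$. It is symmetric on $L^2(B_{r/2})$, and its Dirichlet form is given on $C_c^\infty(B_{r/2})$ by
$$
\mathcal E(u)=\frac12\int_{\R^N}\|u(\cdot+z)-u\|_{L^2(\R^N)}^2\,\nu(dz),
$$
see \cite[Section 4.4]{FOT11}. Choose such a $u$ with $\|u\|_{L^2}=1$ and $\|\nabla u\|_{L^2}\leq C/r$. Then $\mathcal E(u)\leq C_0h(r)$. The spectral theorem, Jensen's inequality and the Schur test yield
$$
e^{-t\mathcal E(u)}\leq\langle P_tu,u\rangle\leq\|P_t1\|_{L^\infty}\leq\P\Big(\sup_{s\leq t}|L_s|\leq r\Big).
$$
Now assume \eqref{logorder}. With probability $e^{-t\Psi(r^2)}$ there is no jump larger than $r^2$ up to time $t$. The sum of the lengths of the other jumps is independent of this event. Its mean is at most $t\int_0^{r^2}\Psi\leq tr/2$ for small $r$, by \eqref{polylog}. So this sum is at most $r$ with probability at least $1-t/2\geq e^{-t}$. Since $1+\Psi(r^2)\leq C_0h(r)$ for small $r$, the claim follows.
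\end{proof}

\subsection{On scalar equations}
Let $\xi$ be the first coordinate of $L$. Let $\eta$ be the second coordinate if $N\geq2$, and $\eta=0$ if $N=1$. For a bounded and uniformly continuous $q:\R^2\to\R$ we consider, path by path, the equation
\begin{equation}\label{scalar}
X_s=x+\int_0^sq(u+\eta_u,X_u)\,du+\xi_s.
\end{equation}

\begin{lemma}\label{lem-scalar}
\begin{enumerate}
\item Let $X,\tilde X$ solve \eqref{scalar} with data $x\leq\tilde x$ and $q\leq\tilde q$. If $q$ or $\tilde q$ is Lipschitz, then $X\leq\tilde X$.
\item Equation \eqref{scalar} has a smallest solution $\underline X$ and a largest solution $\overline X$. Both are adapted to the filtration of $L$.
\item Let $q_k\to q$ boundedly and locally uniformly, and let $X^k$ solve \eqref{scalar} with $q_k$ in place of $q$. Then all limit points of $(X_s^k)_k$ lie in $[\underline X_s,\overline X_s]$.
\end{enumerate}
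\end{lemma}

\begin{proof}
Part (1) is Gronwall's lemma for $(X-\tilde X)^+$. In the situation of (3), the functions $X^k-\xi$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, every subsequence of $(X^k)$ has a further subsequence converging locally uniformly to a solution of \eqref{scalar}. So (3) follows from (2). For (2), choose Lipschitz functions $q_k\geq q$ converging uniformly to $q$. The corresponding $X^k$ are adapted and, by (1), dominate every solution of \eqref{scalar}. Hence they converge to a largest solution. The smallest one is obtained in the same way.
\end{proof}

\section{On uniqueness}\label{sec:unique}

In this section we only assume \eqref{cone}.

\begin{thm}\label{thm-unique}
There is $C_1>0$, depending only on $\Gamma$ and $\kappa$, such that uniqueness in law holds for \eqref{sde} whenever $b\in\cB_\omega$, $[b]_\omega\leq1$ and $\Theta_-(\omega)>C_1$.
\end{thm}

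We first write the lower bound in \eqref{cone} as a mixture of uniform distributions. Let $K:=\Gamma\cap B_1$. We may take $g$ right-continuous and put $g=0$ on $[1,\infty)$. Let $\mu_0$ be the measure on $(0,1]$ with $\mu_0((r,1])=g(r)$, and let $\mu(dR):=|RK|\,\mu_0(dR)$. Then
\begin{equation}\label{mixture}
1_\Gamma(z)g(|z|)=\int_{(0,1]}\frac{1_{RK}(z)}{|RK|}\,\mu(dR).
\end{equation}
We integrate this over $\{|z|>r\}$ and use the upper bound in \eqref{cone}. Since $\nu$ is infinite, we obtain
\begin{equation}\label{mu-tail}
\infty>\mu((r,1])\geq\frac{|K|}{\kappa|B_1|}\,\nu(\{r<|z|<1\})\geq c_1\Psi(r)\quad\text{for small $r$},\qquad c_1:=\frac{|K|}{2\kappa|B_1|}.
\end{equation}

\begin{lemma}\label{lem-shift}
Let $A:=2^{N+2}/|K|\geq4$. For $0<|w|\leq1/A$ there are maps $u\mapsto S_wu$, jointly Borel in $(w,u)$ and preserving the uniform distribution on $K$, with the following properties. The number $|w+u-S_wu|$ is either $0$ or at least $|w|$, and
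$$
\frac1{|K|}\int_K\phi(|w+u-S_wu|)\,du\leq\frac34\,\phi(|w|)
$$
for every $\phi:[0,\infty)\to[0,\infty)$ such that $\phi(0)=0$ and $\phi(r)/\sqrt r$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $e=w/|w|$ and decompose $K$ into chords $\{p+se:0<s<\ell\}$. The projection of $K$ onto $e^\perp$ has measure at most $2^{N-1}$. Hence the chords with $\ell<2^{-N}|K|$ carry at most half of the volume of $K$. On these chords let $S_w$ be the identity. On the other chords we have $\ell\geq4|w|$, and we let $S_w$ be the cyclic shift
$$
S_wu=u+w\quad\text{if $s<\ell-|w|$},\qquad S_wu=u+w-\ell e\quad\text{otherwise},\qquad\text{where $u=p+se$.}
$$
This preserves the length measure on the chord, and $|w+u-S_wu|\in\{0,\ell\}$. The mean of the integrand over the chord is $\frac{|w|}{\ell}\phi(\ell)\leq\sqrt{|w|/\ell}\,\phi(|w|)\leq\frac12\phi(|w|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
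\textit{Step 1: A test function.} Put $H(r):=\mu((Ar,1])$, which vanishes for $r\geq1/A$, and
$$
\beta(r):=\min\Big\{\frac{H(r)}{8\omega(r)},\frac1{2r}\Big\},\qquad\phi(r):=\exp\Big(-\int_r^\infty\beta\Big)\quad\text{for $r>0$},\qquad\phi(0):=0.
$$
Then $\phi\leq1$ is nondecreasing and positive on $(0,\infty)$, and $\phi(r)/\sqrt r$ is nonincreasing. By \eqref{mu-tail} we have $\beta(r)\geq\frac{c_1}8\psi(Ar)$ for small $r$. Since $T(Aa)\leq AT(a)$, it follows for small $a$ that
$$
\log\frac{\phi(a)}{T(a)}\leq\log\frac1{T(Aa)}-\frac{c_1}{8A}\int_{Aa}^1\psi+C.
$$
With $C_1:=8A/c_1$, the assumption $\Theta_-(\omega)>C_1$ therefore gives
\begin{equation}\label{liminf}
\liminf_{a\to0^+}\frac{\phi(a)}{T(a)}=0.
\end{equation}
Fix $a\in(0,1)$. Let $T_\eps(r):=\int_0^r(\omega(\rho)+\omega(\eps))^{-1}d\rho$, and choose $\eps=\eps(a)\in(0,a]$ with $T_\eps(a)\geq T(a)/2$. We define the bounded Lipschitz function
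$$
\phi_a(r):=\phi(a)\frac{T_\eps(r)}{T_\eps(a)}\quad\text{for $r\leq a$},\qquad\phi_a(r):=\phi(r)\quad\text{for $r>a$}.
$$
For almost every $r$ it satisfies
\begin{equation}\label{drift-bound}
\big(\omega(r)+\omega(\eps)\big)\phi_a'(r)\leq\frac{2\phi(a)}{T(a)}+\frac14H(r)\phi(r)1_{\{r>a\}}.
\end{equation}

\textit{Step 2: The coupling.} Let $b_\eps$ be the convolution of $b$, in the space variable, with a smooth probability density supported in $B_\eps$. It is Lipschitz in space, uniformly in $t$, and
\begin{equation}\label{mollify}
|b(t,x)-b_\eps(t,y)|\leq\omega(|x-y|)+\omega(\eps).
\end{equation}
Let $X$ be any solution of \eqref{sde}. By \eqref{cone} and \eqref{mixture}, the finite measure $\int_{(a,1]}|RK|^{-1}1_{RK}(z)\,\mu(dR)\,dz$ is dominated by $\nu$. We extend the probability space by independent uniform variables, one for each jump of $L$, and add each of them to the filtration at the time of its jump. With their help we mark some of the jumps and write these as $\Delta L_t=Ru$, in such a way that the triples $(t,R,u)$ form a Poisson random measure with respect to the filtration, with intensity
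$$
dt\otimes\mu(dR)\otimes\frac{du}{|K|}\qquad\text{on $(0,\infty)\times(a,1]\times K$.}
$$
There are finitely many marked times in every bounded interval, so we can define $Y$ and $\tilde L$ from one marked time to the next by
\begin{equation}\label{sde-eps}
Y_t=x+\int_0^tb_\eps(s,Y_s)\,ds+\tilde L_t,\qquad Z:=X-Y.
\end{equation}
Here $\tilde L$ has the same increments as $L$, with one exception. At a marked time with $a<|Z_{t-}|<R/A$, the jump $Ru$ is replaced by $R\,S_{w}u$, where $w=Z_{t-}/R$.

This replacement is predictable and preserves the intensity measure. Thus $\tilde L$ is a semimartingale with the same deterministic characteristics as $L$, and hence a L\'evy process with the same law, see \cite[Section II.4]{JS03}. Since $b_\eps$ is Lipschitz, $Y$ is a fixed measurable function of $\tilde L$. In particular, the law of $Y$ does not depend on the solution $X$ we started with.

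\textit{Step 3: Conclusion.} Between marked times $Z$ is Lipschitz, and $|\dot Z|\leq\omega(|Z|)+\omega(\eps)$ by \eqref{mollify}. The derivative of $|Z|$ vanishes almost everywhere on the preimage of any null set. So $\frac d{dt}\phi_a(|Z_t|)$ is bounded almost everywhere by the right-hand side of \eqref{drift-bound} at $r=|Z_t|$.

At a replaced jump we have $Z_t=R(w+u-S_wu)$. Its length is $0$ or larger than $a$, and $\phi_a=\phi$ at such values. We apply Lemma \ref{lem-shift} to $\phi(R\,\cdot)$ and integrate over $R>A|Z_{t-}|$. This shows that the compensator of the jumps of $\phi_a(|Z|)$ has density at most
$$
-\tfrac14H(|Z_{t-}|)\,\phi(|Z_{t-}|)\,1_{\{|Z_{t-}|>a\}},
$$
which cancels the last term in \eqref{drift-bound}. As $Z_0=0$, we obtain $\E\phi_a(|Z_t|)\leq2t\phi(a)/T(a)$, and so
$$
\P(|X_t-Y_t|>\delta)\leq\frac{2t}{\phi(\delta)}\,\frac{\phi(a)}{T(a)}\qquad\text{for $\delta\geq a$, $t\geq0$.}
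$$
Let $a\to0$ along a sequence given by \eqref{liminf}. Then the finite-dimensional distributions of $X$ are the limits of those of $Y$, and these do not depend on $X$.
\end{proof}

\section{On non-uniqueness}\label{sec:nonunique}

In this section, $L$ is symmetric or satisfies \eqref{logorder}. Assumption \eqref{cone} is not needed.

\begin{thm}\label{thm-nonunique}
There is $\eps_0>0$, depending only on $L$, such that the following holds if $\Theta_+(\omega)<\eps_0$. There is a continuous $b\in\cB_\omega$ with $[b]_\omega\leq32$, independent of $t$ if $N\geq2$, for which \eqref{sde} with $x=0$ has two strong solutions with different laws.
\end{thm}

We work with the scalar equation \eqref{scalar}, in which $s+\eta_s$ serves as a clock. Fix $m:=10^{10}$, and choose $r_0\leq\min\{r_*,1\}$ so small that $\omega(r_0)\leq1/(4m)$ and $12T(r_0)\leq1$. For $n\geq0$ we define times, lengths and speeds by
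$$
t_n:=(12m)^{-n}T(r_0),\qquad T(r_n)=t_n,\qquad v_n:=r_n/t_n.
$$
By \eqref{basic} we have $v_n\to0$ and
\begin{equation}\label{scales}
v_{n+1}\leq v_n\leq\omega(r_n)\leq\frac1{4m},\qquad r_{n+1}\leq\frac{r_n}{12m}.
\end{equation}
With $C_0$ from Lemma \ref{lem-small} we put
$$
E_n:=\Big\{\sup_{s\leq12t_n}|L_s|\leq\frac{r_n}m\Big\},\qquad p_n:=\exp\Big(-12C_0t_n\,h\Big(\frac{r_{n+1}}m\Big)\Big)\leq\P(E_n).
$$

\begin{defi}\label{defi-block}
An \textit{$n$-block} is a random pair $q^0\leq q^1$ of Lipschitz functions of $(y,x)\in\R^2$ such that the following holds for $i=0,1$.
\begin{enumerate}
\item $|q^i|\leq8v_n$, and $q^i(y,x)=0$ unless $t_n\leq y\leq10t_n$.
\item The positive and the negative part of $q^i$ each change by at most $8\omega(|y-y'|)+8\omega(|x-x'|)$ between $(y,x)$ and $(y',x')$.
\item The law of the pair is invariant under translations in $x$.
\end{enumerate}
Let $\zeta$ be uniform on $[0,t_n]$, and let $\zeta$, $L$ and the block be independent. Let $X^i$ solve
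\begin{equation}\label{block-eq}
X^i_s=x+\int_0^sq^i(u+\eta_u-\zeta,X^i_u)\,du+\xi_s,\qquad\text{and put}\quad U^i:=X^i_{12t_n}-x.
\end{equation}
The \textit{gain} of the block is $r_n^{-1}\,\E[(U^1-U^0)1_{E_n}]$.
\end{defi}

We have $U^0\leq U^1$ by Lemma \ref{lem-scalar}, and $|U^i|\leq100r_n$ on $E_n$ by (1). By (3), the joint law of $(U^0,U^1,L)$ does not depend on $x$.

Let $\chi$ be the continuous function which equals $0$ outside $[1,4]$, equals $1$ on $[2,3]$, and is affine on $[1,2]$ and $[3,4]$. Since $v_n\leq\omega(r_n)\leq\omega(t_n)$, \eqref{basic} gives
\begin{equation}\label{cutoff}
v_n\,|\chi(y/t_n)-\chi(y'/t_n)|\leq\omega(t_n)\min\{1,|y-y'|/t_n\}\leq\omega(|y-y'|).
\end{equation}

The main step is the following lemma. The new block first compresses space, then runs $m$ copies of the old block, and finally expands space again. The mean effects of the copies add up linearly in $m$, whereas the region which has to be expanded only grows like $\sqrt m$.

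\begin{lemma}\label{lem-amplify}
Suppose there is an $(n+1)$-block with gain $\delta$ and with $q^1-q^0\leq\eps$. Then there is an $n$-block with $q^1-q^0\leq\eps$ whose gain is at least $p_n\min\{2\delta,2^{-8}\}$.
\end{lemma}

\begin{proof}
We write $r,t,v$ for $r_n,t_n,v_n$ and $r',t',v'$ for $r_{n+1},t_{n+1},v_{n+1}$. Let $(V^0,V^1,J)$ have the conditional law of $(U^0,U^1,\eta_{12t'})$ for the given block, conditioned on $E_{n+1}$. Put
$$
D:=100r',\qquad W:=6\sqrt m\,D,\qquad z_0:=m\,\E V^0,\qquad d:=\E[V^1-V^0].
$$
Then $-D\leq V^0\leq V^1\leq D$ and $d\geq\delta r'$.

\textit{Step 1: The construction.} Let $\tilde\omega(\rho):=\min\{\omega(\rho),\,v,\,\rho\,\omega(r')/r'\}$. This is a Lipschitz modulus, and it equals $\min\{\omega(\rho),v\}$ for $\rho\geq r'$. Let $f$ be the odd and $4r$-periodic function with $f(x)=8\tilde\omega(\dist(x,2r\mathbb Z))$ for $0\leq x\leq2r$. If $2r'\leq|z|\leq\frac34r$ and $|z'|\leq r'$, then $r'\leq|z|/2\leq|z+z'|\leq r$, and hence
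\begin{equation}\label{push}
\sgn(z)\,f(z+z')\geq4\min\{\omega(|z|),v\}.
\end{equation}
At this speed, the interval $[2r',r/2]$ is crossed in time
\begin{equation}\label{crossing}
\int_{2r'}^{r/2}\frac{d\rho}{4\min\{\omega(\rho),v\}}\leq\frac14\Big(T(r)+\frac r{2v}\Big)<\frac t2.
\end{equation}
Let $(q^0_l,q^1_l)$, $l=1,\dots,m$, be copies of the given block. Let $\theta$, $\theta'$ and $\sigma_1,\dots,\sigma_m$ be uniform on $[-2r,2r]$, $[-W,W]$ and $[-r',t'+r']$, respectively. We take all these objects independent. With $y_l:=5t+12(l-1)t'$, so that $y_{m+1}=6t$, we define
\begin{equation}\label{new-block}
q^i(y,x):=-\chi\Big(\frac yt\Big)f(x-\theta)+\sum_{l=1}^mq^i_l(y-y_l-\sigma_l,x)+\chi\Big(\frac yt-6\Big)f(x-\theta-z_0-\theta').
\end{equation}
In the variable $y$, the terms of \eqref{new-block} are supported in the disjoint intervals
\begin{equation}\label{supports}
[t,4t],\qquad[y_l+t'-r',\,y_l+11t'+r']\quad(l=1,\dots,m),\qquad[7t,10t].
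\end{equation}
This gives $0\leq q^1-q^0\leq\eps$ and property (1) of Definition \ref{defi-block}. Each term has property (2), by \eqref{cutoff} and the subadditivity of $\tilde\omega$. So does the sum, because its positive and negative parts are the maxima of those of the terms. Property (3) holds since $\theta$ is uniform over a period of $f$. Thus \eqref{new-block} is an $n$-block.

\textit{Step 2: A good event.} Consider \eqref{block-eq} for this block with $x=0$. We condition on $\zeta$ and $\theta$, and we assume $|\theta|\leq r/2$, which has probability $1/4$. Put $s_0:=0$, $s_l:=\zeta+y_l$ for $1\leq l\leq m+1$, and $s_{m+2}:=12t$. Let $\zeta_l:=\sigma_l-\eta_{s_l}$ and
$$
F_l:=\Big\{\sup_{s_l\leq s\leq s_{l+1}}|L_s-L_{s_l}|\leq\frac{r'}m\Big\},\qquad F:=\bigcap_{l=0}^{m+1}F_l\ \cap\ \bigcap_{l=1}^m\{0\leq\zeta_l\leq t'\}.
$$
On $F$ we have $|L_s|\leq2r'$ for $s\leq12t$, so $F\subset E_n$ by \eqref{scales}. Moreover, the clock $s+\eta_s-\zeta$ differs from $s-\zeta$ by at most $2r'$, and $3r'<t'$. By \eqref{supports}, the $m+2$ terms of \eqref{new-block} therefore act one after another, each only during its own interval $[s_l,s_{l+1}]$. Each of the two cutoff factors equals $1$ during a time interval of length at least $t-4r'\geq t/2$. For $1\leq l\leq m$, the equation on $[s_l,s_{l+1}]$ is \eqref{block-eq} for the $l$-th copy, with $\zeta_l$ in place of $\zeta$ and with the noise $L_{s_l+\cdot}-L_{s_l}$.

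We reveal the randomness in $m+2$ stages. Stage $0$ consists of the noise on $[0,s_1]$. For $1\leq l\leq m$, stage $l$ consists of $\zeta_l$, the $l$-th copy and the increments of $L$ on $[s_l,s_{l+1}]$. The last stage consists of $\theta'$ and the remaining increments. For $l\leq m$ we have $|\eta_{s_l}|\leq r'$ on $F_0\cap\dots\cap F_{l-1}$. Given the earlier stages, $\zeta_l$ is then uniform on an interval of length $t'+2r'$ which contains $[0,t']$. So $\{0\leq\zeta_l\leq t'\}$ has the constant conditional probability $(1+2v')^{-1}$, and on this event $\zeta_l$ is uniform on $[0,t']$. By Lemma \ref{lem-small} and \eqref{scales},
\begin{equation}\label{prob-F}
\P(F)\geq(1+2v')^{-m}p_n\geq p_n/2.
\end{equation}
It also follows that the stages are independent conditionally on $F$. Each of the stages $1,\dots,m$ then has the law of the data of \eqref{block-eq} for the given block, conditioned on $E_{n+1}$.

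From now on we condition on $F$ and on stage $0$. Note that $X^0=X^1=:X$ on $[0,s_1]$. The law of the displacement in \eqref{block-eq} does not depend on the starting point. Therefore, for $i=0$ and for $i=1$,
\begin{equation}\label{walk}
\big(X^i_{s_{m+1}}-X_{s_1},\ \eta_{s_{m+1}}-\eta_{s_1}\big)\quad\text{has the law of}\quad\Big(\sum_{l=1}^mV^i_l,\ \sum_{l=1}^mJ_l\Big),
\end{equation}
where $(V^0_l,V^1_l,J_l)$ are independent copies of $(V^0,V^1,J)$.

\textit{Step 3: Compression and expansion.} On $[0,s_1]$, the function $Z=X-\theta-\xi$ satisfies $|Z_0|\leq r/2$ and $\dot Z=-\chi(\cdot)f(Z+\xi)$, where $|\xi|\leq r'$. By \eqref{push}, $|Z|$ cannot increase while it lies in $[2r',\frac34r]$. By \eqref{crossing}, it reaches $[0,2r']$ before time $s_1$. Hence
\begin{equation}\label{compressed}
|X_{s_1}-\theta|\leq3r'.
\end{equation}
Let $G$ be the solution map from time $s_{m+1}$ to time $12t$ of equation \eqref{block-eq} with the field $\chi(y/t-6)f(x)$. It is continuous and nondecreasing, and it depends only on $\eta_{s_{m+1}}$ and on the later increments of $L$. By \eqref{push} and \eqref{crossing} again, $G(2r')\geq r/2-r'$ and $G(-2r')\leq-r/2+r'$. Therefore
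\begin{equation}\label{expanded}
G(z)\geq r/4\quad\text{for $z\geq2r'$},\qquad G(z)\leq-r/4\quad\text{for $z\leq-2r'$}.
\end{equation}
With $a:=\theta+z_0+\theta'$ we have $U^i=a+G(X^i_{s_{m+1}}-a)$. Let $\Phi(S,j)$ be the mean of this expression over the last stage, when the left-hand pair in \eqref{walk} has the value $(S,j)$. The function $\Phi$ does not depend on $i$. Since $\theta'$ is uniform on $[-W,W]$,
$$
\partial_S\Phi(S,j)=\frac1{2W}\,\E\big[G(z+W)-G(z-W)\big]\geq0,\qquad\text{where $z=X_{s_1}-\theta+S-z_0$.}
$$
If $|S-z_0|\leq5\sqrt mD$, then $|z|\leq W-2r'$ by \eqref{compressed}, and \eqref{expanded} gives $\partial_S\Phi\geq r/(4W)$.

\textit{Step 4: The gain.} By \eqref{walk} and Lemma \ref{lem-sums}, the conditional mean of $U^1-U^0$ is at least
$$
\frac34\cdot\frac r{4W}\min\{md,\sqrt mD\}=\frac r{32}\min\Big\{\frac{\sqrt m\,d}D,1\Big\}\geq\frac r{32}\min\{1000\,\delta,1\}.
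$$
Finally we use $U^1\geq U^0$, $F\subset E_n$, \eqref{prob-F} and $\P(|\theta|\leq r/2)=1/4$. It follows that the gain is at least $2^{-8}p_n\min\{1000\,\delta,1\}\geq p_n\min\{2\delta,2^{-8}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonunique}]
Since $\int_{r_{l+2}}^{r_{l+1}}1/\omega=t_{l+1}-t_{l+2}\geq t_l/(24m)$ and $h$ is nonincreasing, we have
$$
\log\frac1{p_l}\leq12C_0m^2t_l\,h(r_{l+1})\leq288\,C_0m^3\int_{r_{l+2}}^{r_{l+1}}\frac h\omega.
$$
Let $\eps_0:=\log2/(288\,C_0m^3\log(12m))$. If $\Theta_+(\omega)<\eps_0$, then $\int_{r_{n+2}}^1h/\omega\leq\eps_0\,n\log(12m)+C$ for all $n$. Summing over $l\leq n$, we find
$$
\delta_*:=2^{-8}\inf_{n\geq0}\,2^np_0p_1\cdots p_n>0.
$$
Fix $k\geq1$. By \eqref{cutoff}, the pair $q^0=0$, $q^1=v_k\chi(y/t_k)$ is a $k$-block. On $E_k$ it satisfies $U^1-U^0\geq v_kt_k/2=r_k/2$, so its gain is at least $p_k/2$. By Lemma \ref{lem-amplify} and downward induction, there is for every $n\leq k$ an $n$-block with $q^1-q^0\leq v_k$ and with gain at least
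$$
2^{-8}\min_{n\leq l\leq k}2^{l-n}p_n\cdots p_l.
$$
For $n=0$ the gain is at least $\delta_*$. The block and $\zeta$ are independent of $L$, so by Fubini's theorem we can fix a realization of them for which the mean of $U^1-U^0$, with $x=0$, is at least $\delta_*r_0$. We absorb the shift $\zeta$ into the fields. This gives deterministic functions $q^{0,k}\leq q^{1,k}\leq q^{0,k}+v_k$ whose solutions of \eqref{scalar} with $x=0$ satisfy
\begin{equation}\label{apart}
\E\big[X^{1,k}_\tau-X^{0,k}_\tau\big]\geq\delta_*r_0,\qquad\tau:=12t_0.
\end{equation}
These functions are bounded by $8v_0$ and have the modulus $16\omega(|y-y'|)+16\omega(|x-x'|)$. Along a subsequence, $q^{0,k}$ and $q^{1,k}$ converge locally uniformly to the same function $q$, which obeys the same bounds. The differences in \eqref{apart} are bounded by $16v_0\tau$. Lemma \ref{lem-scalar}(3) and Fatou's lemma thus give
$$
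\E\big[\overline X_\tau-\underline X_\tau\big]\geq\delta_*r_0>0
$$
for the extremal solutions associated with $q$. As $\underline X_\tau\leq\overline X_\tau$, these two variables have different laws.

For $N=1$ we take $b(t,x):=q(t,x)$. For $N\geq2$ we take $b(x):=q(x_2,x_1)e_1+e_2$. In this case the second coordinate in \eqref{sde} is $t+\eta_t$, the first one solves \eqref{scalar}, and the others are those of $L$. In both cases $[b]_\omega\leq32$, and $\underline X$, $\overline X$ yield two strong solutions with different laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c_*:=1/C_1$ and $C_*:=64/\eps_0$. For (1), choose $M$ with $[b]_\omega<M<c_*\Theta(\omega)$. By Lemma \ref{lem-theta}(2) we have $\Theta_-(M\omega)=\Theta(\omega)/M>C_1$, so Theorem \ref{thm-unique} applies with the modulus $M\omega$. For (2), the same lemma gives $\Theta_+(M\omega/32)\leq64\,\Theta(\omega)/M<\eps_0$, and we apply Theorem \ref{thm-nonunique} with the modulus $M\omega/32$.
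\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-log}]
Here $\Psi(r)$ is comparable to $\log(1/r)$ for small $r$, so \eqref{logorder} holds. In case (1) we have $T(r)\log(1/r)\to\infty$, and in case (2) we have $T(r)\log(1/r)=1$ for small $r$. By Remark \ref{rem-mean}(1), $\Theta(\omega)=\infty$ in the first case and $0<\Theta(\omega)<\infty$ in the second. Theorem \ref{main} gives the claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sym}]
Condition \eqref{above} holds for every multiple $M\omega$. If $\Theta(\omega)=\infty$, then $\Theta_-(M\omega)=\infty$ for all $M>0$ by Lemma \ref{lem-theta}(1), and Theorem \ref{thm-unique} covers every $b\in\cB_\omega$. If $\Theta(\omega)<\infty$, then $\Theta_+(M\omega)\leq2\Theta(\omega)/M<\eps_0$ for large $M$, and Theorem \ref{thm-nonunique} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-path}]
Theorem \ref{thm-nonunique} provides two different solutions with the same noise. Conversely, uniqueness in law implies pathwise uniqueness for $N=1$, as observed in \cite{TTW74}. Indeed, let $X,X'$ be solutions with the same noise, filtration and starting point. Their difference is Lipschitz in $t$, so $\max\{X,X'\}=X'+(X-X')^+$ is again a solution. It dominates $X$ and $X'$ and has the same law as both. Hence $X=X'$ almost surely.
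\end{proof}

\appendix

\section{An inequality for independent sums}

The proof of the following lemma uses Lindeberg's device of replacing one summand at a time.

\begin{lemma}\label{lem-sums}
Let $(V^0_l,V^1_l,J_l)$, $l=1,\dots,m$, be independent copies of a bounded random vector $(V^0,V^1,J)$ with $-D\leq V^0\leq V^1\leq D$. Put $d:=\E[V^1-V^0]$, $z_0:=m\,\E V^0$ and $\bar J:=\sum_lJ_l$. Let $\Phi$ be a locally bounded Borel function and $\lambda\geq0$. Assume that, for every value $j$ of $\bar J$, the function $\Phi(\cdot,j)$ is nondecreasing on $\R$ and has slope at least $\lambda$ on $[z_0-5\sqrt mD,z_0+5\sqrt mD]$. Then
$$
\E\,\Phi\Big(\sum_{l=1}^mV^1_l,\bar J\Big)-\E\,\Phi\Big(\sum_{l=1}^mV^0_l,\bar J\Big)\geq\frac34\,\lambda\min\{md,\sqrt mD\}.
$$
\end{lemma}

\begin{proof}
We may assume $d>0$. Let $Q_l:=\sum_{k<l}V^1_k+\sum_{k>l}V^0_k$. The left-hand side is the sum over $l$ of the nonnegative terms
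$$
I_l:=\E\big[\Phi(Q_l+V^1_l,\bar J)-\Phi(Q_l+V^0_l,\bar J)\big].
$$
Suppose that $(l-1)d\leq\sqrt mD$. Then $|\E Q_l-z_0|\leq D+(l-1)d\leq2\sqrt mD$, and the variance of $Q_l$ is at most $mD^2$. By Chebyshev's inequality, the event $\{|Q_l-z_0|\leq4\sqrt mD\}$ has probability at least $3/4$. It is independent of $(V^0_l,V^1_l)$, and on it the integrand of $I_l$ is at least $\lambda(V^1_l-V^0_l)$. Hence $I_l\geq\frac34\lambda d$. There are at least $\min\{m,\sqrt mD/d\}$ such indices $l$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSW11} B. B\"ottcher, R. L. Schilling and J. Wang, \emph{Constructions of coupling processes for L\'evy processes}, Stochastic Process. Appl. \textbf{121} (2011), 1201--1216.

\bibitem{CW19} H. Chen and T. Weth, \emph{The Dirichlet problem for the logarithmic Laplacian}, Comm. Partial Differential Equations \textbf{44} (2019), 1100--1139.

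\bibitem{CSZ18} Z.-Q. Chen, R. Song and X. Zhang, \emph{Stochastic flows for L\'evy processes with H\"older drifts}, Rev. Mat. Iberoam. \textbf{34} (2018), 1755--1788.

\bibitem{CK26} R. Colombo and A. Kumar, \emph{Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields}, arXiv:2601.12096.

\bibitem{FJ23} P. A. Feulefack and S. Jarohs, \emph{Nonlocal operators of small order}, Ann. Mat. Pura Appl. (4) \textbf{202} (2023), 1501--1529.

\bibitem{FJW22} P. A. Feulefack, S. Jarohs and T. Weth, \emph{Small order asymptotics of the Dirichlet eigenvalue problem for the fractional Laplacian}, J. Fourier Anal. Appl. \textbf{28} (2022), Paper No. 18.

\bibitem{FOT11} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{HR26} E. Hess-Childs and K. Rowan, \emph{Sharp pathwise nonuniqueness for additive SDEs}, arXiv:2604.23883.

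\bibitem{JS03} J. Jacod and A. N. Shiryaev, \emph{Limit theorems for stochastic processes}, 2nd ed., Springer, Berlin, 2003.

\bibitem{KM17} M. Kassmann and A. Mimica, \emph{Intrinsic scaling properties for nonlocal operators}, J. Eur. Math. Soc. \textbf{19} (2017), 983--1011.

\bibitem{K19} A. Kulik, \emph{On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise}, Stochastic Process. Appl. \textbf{129} (2019), 473--506.

\bibitem{KS20} A. Kulik and M. Scheutzow, \emph{Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach}, Ann. Probab. \textbf{48} (2020), 3041--3076.

\bibitem{LW19} D. Luo and J. Wang, \emph{Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises}, Stochastic Process. Appl. \textbf{129} (2019), 3129--3173.

\bibitem{MS90} D. B. Madan and E. Seneta, \emph{The variance gamma (V.G.) model for share market returns}, J. Business \textbf{63} (1990), 511--524.

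\bibitem{MM21} L. Marino and S. Menozzi, \emph{Weak well-posedness for degenerate SDEs driven by L\'evy processes}, arXiv:2107.04325.

\bibitem{N97} N. Nadirashvili, \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{24} (1997), 537--549.

\bibitem{O98} W. F. Osgood, \emph{Beweis der Existenz einer L\"osung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy--Lipschitz'schen Bedingung}, Monatsh. Math. Phys. \textbf{9} (1898), 331--345.

\bibitem{P12} E. Priola, \emph{Pathwise uniqueness for singular SDEs driven by stable processes}, Osaka J. Math. \textbf{49} (2012), 421--447.

\bibitem{P81} W. E. Pruitt, \emph{The growth of random walks and L\'evy processes}, Ann. Probab. \textbf{9} (1981), 948--956.

\bibitem{SSV06} H. \v{S}iki\'c, R. Song and Z. Vondra\v{c}ek, \emph{Potential theory of geometric stable processes}, Probab. Theory Related Fields \textbf{135} (2006), 547--575.

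\bibitem{TTW74} H. Tanaka, M. Tsuchiya and S. Watanabe, \emph{Perturbation of drift-type for L\'evy processes}, J. Math. Kyoto Univ. \textbf{14} (1974), 73--92.

\bibitem{V80} A. Yu. Veretennikov, \emph{On strong solutions and explicit formulas for solutions of stochastic integral equations}, Mat. Sb. (N.S.) \textbf{111(153)} (1980), 434--452.

\bibitem{Z17} G. Zhao, \emph{Weak uniqueness for SDEs driven by supercritical stable processes with H\"older drifts}, arXiv:1711.05005.

\end{thebibliography}

\end{document}
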